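\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cuplen}{cup}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\zk}{\mathcal Z_K}
\newcommand{\rzk}{\mathbb R\mathcal Z_K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\hX}{\widehat X}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title[$LS$-category of moment-angle manifolds]{$LS$-category of moment-angle manifolds beyond cup length}
\author{Claude}
\date{Autonomous unpublished manuscript}

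\subjclass[2020]{Primary 55M30, 57S12; Secondary 55P42, 05E45}
\keywords{moment-angle manifold, Lusternik--Schnirelmann category, triangulated sphere, clique complex}

\begin{abstract}
Beben and Grbi\'c proved that the LS category of the moment-angle manifold $\zk$ equals its cup length when $K$ is a triangulated sphere of dimension at most two. We show that this range is optimal, and we replace cup length by a finer invariant $\nu(K)$, defined by a coherent stable nullhomotopy of the inclusions of $K$ into joins of its full subcomplexes. For every triangulated $d$-sphere we prove $\nu(K)\leq\cat(\zk)\leq\max\{\nu(K),\lceil d/2\rceil+1\}$, and we prove $\cat(\zk)=\nu(K)$ whenever $d\leq4$. For $3$-spheres the category is read off from the clique complex. An explicit $3$-sphere on $16$ vertices has cup length three and category four.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lusternik--Schnirelmann category} $\cat(X)$ is the least $k$ for which $X$ is a union of $k+1$ open sets, each contractible within $X$. Its most accessible lower bound is the cup length $\cuplen(X)$. We compare the two for the moment-angle complex $\zk=(D^2,S^1)^K$ of a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$. When $K$ triangulates $S^d$, the space $\zk$ is a closed manifold of dimension $m+d+1$ \cite{BP}.

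Beben and Grbi\'c \cite[Theorem 1.4]{BG} proved that $\cat(\zk)=\cuplen(\zk)$ if $d\leq2$, and also if $K$ is assembled from such spheres by joins and certain connected sums. They identified the common value with the maximal length of a filtration of $K$ by full subspheres. Vylegzhanin \cite{V} computed $\cat(\zk)$ for flag complexes, obtaining $d+1$ for flag $d$-spheres, and gave a general lower bound in terms of the clique complex. The category is also known when $\zk$ is a connected sum of products of two spheres, as it is for odd-dimensional neighbourly spheres \cite{GL,MT} and for some chordal $3$-spheres \cite{KP}. For Bier spheres of small category see \cite{LTZ}. Complexes with $\cuplen(\zk)<\cat(\zk)$ were obtained in \cite{BG} from examples of Katth\"an \cite{Ka} and of Iriye and Yano \cite{IY}, but these are not spheres.

Cup products in $\zk$ are induced by the inclusions of full subcomplexes into joins $K_{I_1}*\cdots*K_{I_r}$. It was observed in \cite[Proposition 3.1]{BG} that if $\cat(\zk)\leq k$, each such inclusion with $r>k$ is stably nullhomotopic. We ask that the nullhomotopies be compatible.

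\begin{definition}\label{Dnu}
Let $\mathcal P_k$ be the poset of ordered partitions $\pi=(I_1|\cdots|I_r)$ of $[m]$ into $r>k$ non-empty blocks, where $\pi\leq\pi'$ if $\pi'$ is obtained by splitting blocks of $\pi$ into consecutive blocks. Put $K_\pi=K_{I_1}*\cdots*K_{I_r}$, based at the vertex $1$. The inclusions $K\subseteq K_\pi\subseteq K_{\pi'}$ define a map of finite spectra
$$
\theta_k(K)\colon\Sigma^\infty|K|\longrightarrow\holim_{\pi\in\mathcal P_k}\Sigma^\infty|K_\pi|.
$$
For a triangulated sphere $K$, let $\nu(K)$ be the least $k$ such that $\theta_k(K)$ is nullhomotopic.
\end{definition}

Note that $\theta_{k+1}$ factors through $\theta_k$ and that $\theta_0$ is an equivalence, so $\nu(K)\geq1$. We call $K$ \emph{$q$-neighbourly} if every set of at most $q$ vertices is a face. Every complex is $1$-neighbourly.

\begin{theorem}\label{TA}
Let $K$ be a $q$-neighbourly triangulated $d$-sphere, where $q\geq1$, and let $k\geq1$. If $\cat(\zk)\leq k$, then $\theta_k(K)$ is nullhomotopic. The converse holds if $k\leq2$, and also if $d+4\leq2q(k+1)$. For every triangulated $d$-sphere,
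$$
\cuplen(\zk)\leq\nu(K)\leq\cat(\zk)\leq\max\{\nu(K),\lceil d/2\rceil+1\},
$$
and $\cat(\zk)=\nu(K)$ whenever $d\leq4$.
\end{theorem}

In dimension three the answer can be made explicit. Let $K^f$ be the clique complex of the graph of $K$. Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{theorem}\label{TB}
Let $K$ be a triangulated $3$-sphere. Then $\cat(\zk)$ equals
\begin{itemize}
\item[$1$] if $K=\partial\Delta^4$;
\item[$2$] if $K\neq\partial\Delta^4$ and the graph of $K$ is chordal;
\item[$3$] if the graph of $K$ is not chordal and $[K]=0$ in $H_3(K^f;\Z)$;
\item[$4$] if $[K]\neq0$ in $H_3(K^f;\Z)$.
\end{itemize}
In the first three cases $\cat(\zk)=\cuplen(\zk)$.
\end{theorem}

In the last case the equality can fail, so the bound $d\leq2$ of Beben and Grbi\'c cannot be raised.

\begin{theorem}\label{TC}
For every $d\geq3$ there is a triangulated $d$-sphere $K$ with
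$$
\cat(\zk)=d+1,\qquad\cuplen(\zk)=d+1-\left\lfloor\tfrac{d+1}{4}\right\rfloor,
$$
where the cup length is taken over $\Z$ or over any field. For $d=3$ there is an example with $16$ vertices.
\end{theorem}

We do not know whether $\cat(\zk)=\nu(K)$ for all spheres. Theorem~\ref{TA} leaves open only the range $3\leq\nu(K)<d/2+1$, whose first case is $d=5$, $\nu(K)=3$.

The use of the fundamental class to detect category goes back to F\'elix, Halperin and Lemaire \cite{FHL} rationally, and to Rudyak \cite{R} for stably parallelisable manifolds. The fibrewise stable Ganea fibration is due to Scheerer, Stanley and Tanr\'e \cite{SST}; see also \cite{KW}. These stable methods compute the category of a manifold only when its dimension is small compared with its connectivity and category, which fails for $\zk$ when $m$ is large. We get around this by carrying out the obstruction theory separately for each set of vertices, so that $m$ drops out of the estimates. The proofs apply equally to polyhedral products of pairs $(D^{n+1},S^n)$ with $n\geq1$.

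\section{Preliminaries}

For a map $f$ into a connected space, $\cat(f)$ is the least $k$ such that the source is covered by $k+1$ open sets on which $f$ is nullhomotopic. The Ganea fibration $p_k\colon G_k(X)\to X$ is the fibrewise join of $k+1$ copies of the path fibration. A map $f$ from a CW-complex has $\cat(f)\leq k$ if and only if it lifts through $p_k$ \cite{CLOT}.

We write $\Sp$ for the sphere spectrum and $D(-)$ for the function spectrum into $\Sp$. A \emph{ring} is an associative ($E_1$) ring spectrum. Smash products of spectra are derived, and diagrams of spectra, rings and fibrations are homotopy coherent.

\subsection{Some general bounds}

Let $(B,L)$ be a finite CW-pair with $B$ connected, and let $\pi^s_*(B,L)$ be the stable homotopy of $B_+/L_+$. For $\xi\in\pi^s_*(B,L)$, let $w(\xi)$ be the least $k$ such that $\xi$ is in the image of a map of finite simplicial pairs $f\colon(N,N')\to(B,L)$ with $\cat(f\colon N\to B)\leq k$. Equivalently, $w(\xi)\leq k$ if and only if $\xi$ comes from $(G_k(B),p_k^{-1}L)$. Clearly $w(\xi)\leq\cat(B)$.

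For $j\geq0$ put
$$
B_j=B\times S^j\cup L\times D^{j+1},\qquad \xi_j=\partial(\xi\times[D^{j+1}])\in\pi^s_{*+j}(B_j).
$$
The space $B\times D^{j+1}$ deformation retracts onto $B\times*\subseteq B_j$. Hence $\xi\mapsto\xi_j$ is a natural isomorphism onto the kernel of the map induced by the projection $B_j\to B$, and this kernel maps isomorphically to $\pi^s_{*+j}(B_j,B\times*)$.

\begin{lemma}\label{LOne}
Suppose that $B_j$ is connected. Then $\cat(B_j)\leq\cat(B)+1$, and $w(\xi_j)=w(\xi)+1$ for every $\xi\neq0$.
\end{lemma}

\begin{proof}
Let $f\colon(N,N')\to(B,L)$ be nullhomotopic in $B$ on each member of an open cover $U_0,\ldots,U_k$ of $N$, and let $f_j\colon N_j\to B_j$ be the induced map. Let $V_\pm\subset D^{j+1}$ be given by $\pm x_0>-1/2$. The identity of the pair $(D^{j+1},S^j)$ can be deformed to a map sending $V_\pm$ to a pole of $S^j$. So $f_j$ is nullhomotopic on each set $N_j\cap(U_a\times V_\pm)$. The partition of unity argument for the product inequality \cite{Ja} combines these sets into a cover showing $\cat(f_j)\leq k+1$. This proves the first assertion and $w(\xi_j)\leq w(\xi)+1$.

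Conversely, let $\xi_j$ be in the image of $g\colon M\to B_j$, where $M$ is a finite complex and $\cat(g)\leq k$. Since $\xi_j$ is non-zero and projects to zero in $B$, we have $k\geq1$. After a subdivision and a homotopy, $M$ is a union of subcomplexes $M'$ and $M''$ with $\cat(g|_{M'})\leq k-1$ and $g(M'')$ a point of $B\times*$. Put $B'=G_{k-1}(B)$ and $L'=p_{k-1}^{-1}L$. Then $B'_j$ is the pullback of $p_{k-1}$ along $B_j\to B$, so $g|_{M'}$ lifts to a map
$$
(M',M'\cap M'')\longrightarrow(B'_j,B'\times*).
$$
By excision, the image of $\xi_j$ in $\pi^s_*(B_j,B\times*)$ comes from $(B'_j,B'\times*)$. By naturality $\xi$ comes from $(B',L')$, so $w(\xi)\leq k-1$.
\end{proof}

\subsection{Powers of the augmentation ideal}

For an augmented ring $A$ with augmentation ideal $\m$, write
$$
\mu_k\colon\m^{k+1}=\m\wedge_A\cdots\wedge_A\m\longrightarrow A
$$
for the multiplication of $k+1$ factors, a map of right $A$-modules. The following description is standard; compare \cite{KuP}.

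\begin{lemma}\label{LPower}
There is an equivalence $\m^{k+1}\simeq\hocolim_{r>k}\m^{\wedge r}$ of spectra over $A$. The colimit is over ordered sets with $r>k$ elements and monotone surjections, which act by multiplication. The same holds for graded rings.
\end{lemma}

\begin{proof}
Let $T(V)=\bigvee_{r\geq1}V^{\wedge r}$ be the free non-unital ring. The functor $\m\mapsto\m^{k+1}$ preserves geometric realisations and sends $T(V)$ to the ideal $T^{>k}(V)=\bigvee_{r>k}V^{\wedge r}$. Applying it to the standard free resolution $T^{\bullet+1}\m$ gives $\m^{k+1}\simeq|T^{>k}T^\bullet\m|$. The spectrum $T^{>k}T^s\m$ is the wedge of copies of $\m^{\wedge r_s}$ indexed by chains of monotone surjections $r_s\to\cdots\to r_0$ with $r_0>k$. This simplicial spectrum is the Bousfield--Kan model of the homotopy colimit.
\end{proof}

Now let $X$ be a simply connected finite pointed complex, and let $A=A(X)=D(X_+)$. This ring is commutative and is augmented by the base point. Let $F_x$ be the fibre of $p_k$ over $x$, and let $SF_x$ be its unreduced suspension. There is a cofibre sequence
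$$
\Sigma^\infty(F_x)_+\longrightarrow\Sp\stackrel{e_x}{\longrightarrow}\Sigma^\infty SF_x.
$$
Let $G^s_k(X)\to X$ be the fibration whose fibre over $x$ is the space of nullhomotopies of $e_x$. A section of it gives a section of $\Sigma^\infty G_k(X)_+\to\Sigma^\infty X_+$. There is a natural fibrewise map $G_k(X)\to G^s_k(X)$. Over the base point it is the stabilisation $F\to\Omega^\infty\Sigma^\infty F$, where $F=(\Omega X)^{*(k+1)}$.

\begin{lemma}\label{LEM}
$(i)$ If $N$ is a finite complex and $f\colon N\to X$ has $\cat(f)\leq k$, then the composite of $\mu_k$ with $A\to D(N_+)$ is nullhomotopic.

$(ii)$ A nullhomotopy of $\mu_k$ as a map of right $A$-modules determines a section of $G^s_k(X)\to X$. The construction is natural in $X$, so it applies to diagrams of spaces.
\end{lemma}

\begin{proof}
$(i)$ Cover $N$ by subcomplexes $N_0,\ldots,N_k$ on which $f$ is nullhomotopic. The module map $\m\to D(N_+)$ lifts to each $D(N/N_a)$. So the composite lifts to $D(N/\bigcup_aN_a)\simeq0$.

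$(ii)$ Evaluation at $x$ makes $\Sp$ into an $A$-module $\Sp_x$. Let $P_x$ be the space of paths from the base point to $x$. The natural map $\Sigma^\infty(P_x)_+\to\Map_A(\Sp_*,\Sp_x)$ is an equivalence by the stable Eilenberg--Moore theorem, that is, by convergence of the cobar construction of a simply connected space \cite{Bo}. Passing to cofibres over $\Sp=\Map_A(A,\Sp_x)$ gives
$$
\Sigma^\infty SP_x\simeq\Map_A(\m,\Sp_x)=D(\m\wedge_A\Sp_x).
$$
The bar skeleta of $\m\wedge_A\Sp_x$ are finite, and their duals form a tower of increasingly highly connected maps. So duality commutes with smash powers of this spectrum. Since $SF_x=(SP_x)^{\wedge(k+1)}$, we obtain
$$
\Sigma^\infty SF_x\simeq D\big((\m\wedge_A\Sp_x)^{\wedge(k+1)}\big)\simeq\Map_A(\m^{k+1},\Sp_x),
$$
naturally in $X$ and $x$. Here $e_x$ corresponds to the composite $\m^{k+1}\to A\to\Sp_x$. A nullhomotopy of $\mu_k$ therefore gives a natural family of nullhomotopies of the $e_x$.
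\end{proof}

\section{Moment-Angle Complexes}

In this section $K$ is any simplicial complex on $[m]$ without ghost vertices. Given integers $n_1,\ldots,n_m\geq0$, put
$$
X=\bigcup_{\sigma\in K}Y^\sigma_1\times\cdots\times Y^\sigma_m,\qquad
Y^\sigma_i=\begin{cases}D^{n_i+1}&i\in\sigma,\\ S^{n_i}&i\notin\sigma.\end{cases}
$$
Thus $X=\zk$ if all $n_i=1$, and $X$ is the real moment-angle complex $\rzk$ if all $n_i=0$. For $J\subseteq[m]$ let $X_J$ be the corresponding space for the full subcomplex $K_J$. It is a retract of $X$. Let $\hX_J$ be its image in $\bigwedge_{i\in J}D^{n_i+1}$, with $\hX_\emptyset=S^0$, and put $\wt J=\sum_{i\in J}n_i$. By \cite{BBCG}, the projections induce a stable splitting, and its summands are suspensions:
\begin{equation}\label{ESplit}
\Sigma^\infty X_+\simeq\bigvee_{J\subseteq[m]}\Sigma^\infty\hX_J,\qquad
\hX_J\simeq\Sigma^{\wt J+1}|K_J|\quad(J\neq\emptyset).
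\end{equation}
Both equivalences are natural for inclusions of complexes on $[m]$.

Let $\rho_i\colon X\to X$ replace the $i$th coordinate by the base point. The $\rho_i$ are commuting idempotents. Hence for any functor $h$ from pointed spaces to abelian groups,
$$
h(X)=\bigoplus_{J\subseteq[m]}h(X)_J,
$$
where $\rho_i$ acts on $h(X)_J$ by zero if $i\in J$ and by the identity otherwise. We call $h(X)_J$ the summand of \emph{support} $J$. We have $h(X_J)=\bigoplus_{I\subseteq J}h(X)_I$. For a homology theory this is the decomposition~\eqref{ESplit}.

For the rest of this section all $n_i\geq1$, so every $X_J$ is simply connected.

\subsection{A stable Hochster theorem}

We identify a subset of $[m]$ with its indicator vector in $\mathbb N^m$. Define an $\mathbb N^m$-graded ring $\A$ by $\A_J=D(\hX_J)$, with zero in all other weights. For disjoint $I$ and $J$ the product is dual to the inclusion $\hX_{I\cup J}\subseteq\hX_I\wedge\hX_J$. Let $\A(J)=\bigvee_{I\subseteq J}\A_I$.

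\begin{proposition}\label{PGraded}
There are equivalences of augmented rings $A(X_J)\simeq\A(J)$. They carry the cube of maps induced by the projections $X_J\to X_{J'}$, $J'\subseteq J$, to the cube of inclusions $\A(J')\to\A(J)$.
\end{proposition}

\begin{proof}
The space $X_J$ is the homotopy colimit over $\sigma\in K$ of $\prod_{i\in J}Y^\sigma_i$. Likewise $\hX_J$ is the pointed homotopy colimit of $\bigwedge_{i\in J}Y^\sigma_i$. Therefore
$$
A(X_J)\simeq\holim_{\sigma\in K}\bigwedge_{i\in J}A(Y^\sigma_i),\qquad
\A(J)\simeq\holim_{\sigma\in K}\bigwedge_{i\in J}\big(\Sp\vee D(Y^\sigma_i)\big),
$$
where $\Sp\vee D(Y)$ is the trivial square-zero ring. The maps for $J'\subseteq J$ insert units. It is thus enough to compare, for each $n\geq1$, the two diagrams of augmented rings
$$
\Sp\to A(D^{n+1})\to A(S^n),\qquad \Sp\to\Sp\vee D(D^{n+1})\to\Sp\vee D(S^n).
$$
The first two terms of each are zero objects. The last terms are equivalent because $A(\Sigma Y)$ is a trivial square-zero $E_1$-ring for every pointed space $Y$ \cite[Theorem A]{HL}.
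\end{proof}

From now on we regard $\mu_k$ as a map of graded right $\A$-modules.

\begin{lemma}\label{LTheta}
The component of $\mu_k$ in weight $[m]$ is dual to $\Sigma^{\wt{[m]}+1}\theta_k(K)$.
\end{lemma}

\begin{proof}
The weight $[m]$ part of $\m^{\wedge r}$ is the wedge, over $\pi=(I_1|\cdots|I_r)$, of the duals of
$$
\hX_{I_1}\wedge\cdots\wedge\hX_{I_r}\simeq\Sigma^{\wt{[m]}+1}|K_\pi|.
$$
A chain of monotone surjections, together with an ordered partition indexed by its first term, is the same as a chain in $\mathcal P_k$. So Lemma~\ref{LPower} identifies $(\m^{k+1})_{[m]}$ with the homotopy colimit of these duals over $\mathcal P_k^{op}$. All maps involved are dual to inclusions.
\end{proof}

\subsection{Supports and connectivity}

Fix $k\geq1$, and let $\Phi$ be the homotopy fibre of $G_k(X)\to G^s_k(X)$.

\begin{lemma}\label{LConn}
Suppose $K$ is $q$-neighbourly, and put $c=q(k+1)-1$. Then
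\begin{itemize}
\item[$(i)$] $\tilde H_s(\Omega X)_J=0$ for $s<\wt J+q-1$;
\item[$(ii)$] $\pi_s(\Phi)_J=0$ for $s<\wt J+2c-1$.
\end{itemize}
\end{lemma}

\begin{proof}
All spaces involved have finite type, so we may compute homology over fields. The support of a tensor product of classes is the union of their supports.

Each non-empty $K_I$ is $(q-2)$-connected, so $\tilde H_*(X)_I$ vanishes below degree $\wt I+q$. The Eilenberg--Moore spectral sequence for $\Omega X$ is natural for the $\rho_i$. In it, a word $[x_1|\cdots|x_r]$ whose letters have supports $I_1,\ldots,I_r$ with union $J$ has degree at least
$$
\sum_a(\wt{I_a}+q-1)\geq\wt J+q-1.
$$
This proves $(i)$.

Since $F\simeq\Sigma^k(\Omega X)^{\wedge(k+1)}$ naturally, the same count shows that $\tilde H_*(F^{\wedge r})_J$ vanishes below degree $\wt J+rc$. The space $\Phi$ is the fibre of $F\to\Omega^\infty\Sigma^\infty F$, and $F$ is simply connected. So the Goodwillie tower of the identity \cite{G,Jo} gives a natural tower converging to $\Phi$, with maps of increasing connectivity and with layers
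$$
\Omega^\infty(\partial_r\wedge F^{\wedge r})_{h\Sigma_r},\qquad r\geq2.
$$
Here $\partial_r$ is a wedge of spheres of dimension $1-r$. The $\rho_i$ commute with $\Sigma_r$. The support $J$ summand of the homotopy of the $r$th layer therefore vanishes below degree $\wt J+rc-r+1$, which is at least $\wt J+2c-1$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{PRange}
Suppose $K$ is $q$-neighbourly, $k\geq1$, and $\dim K+4\leq2q(k+1)$. If $\mu_k$ is nullhomotopic as a map of graded modules, then $\cat(X)\leq k$.
\end{proposition}

\begin{proof}
Put $E_J=G_k(X_J)$ and $E'_J=G^s_k(X_J)$. We regard these as cubes, with maps induced by the projections. Summing the weights supported in $J$ is a monoidal, colimit preserving functor, natural in $J$. By Proposition~\ref{PGraded}, the graded nullhomotopy thus gives a nullhomotopy of $\mu_k$ over the cube of rings $A(X_J)$. Lemma~\ref{LEM} turns it into a map of cubes $s'_J\colon X_J\to E'_J$ consisting of sections.

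We lift $s'$ to a map of cubes $s_J\colon X_J\to E_J$ by induction on $|J|$, starting from the contractible spaces at $J=\emptyset$. The lifts over the proper subsets of $J$, together with $s'_J$, define a map from $X_J$ to the homotopy pullback $P_J$ of
$$
E'_J\longrightarrow\holim_{I\subsetneq J}E'_I\longleftarrow\holim_{I\subsetneq J}E_I.
$$
We must lift this map to $E_J$.

Write $E=E_{[m]}$ and $E'=E'_{[m]}$. All spaces in the cubes are simply connected. The diagram $I\mapsto\pi_*(E_I)=\bigoplus_{I'\subseteq I}\pi_*(E)_{I'}$ is a sum of cofree diagrams, and similarly for $E'$. Hence its higher limits over the proper subsets of $J$ vanish, and
$$
\pi_*(P_J)=\pi_*(E')_J\oplus\bigoplus_{I\subsetneq J}\pi_*(E)_I.
$$
On homotopy groups, $E_J\to P_J$ is the identity on the summands with $I\subsetneq J$, and it is the natural map $\pi_*(E)_J\to\pi_*(E')_J$ on the remaining one. By Lemma~\ref{LConn} it is $(\wt J+2c-1)$-connected. On the other hand,
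$$
\dim X_J\leq\wt J+\dim K+1\leq\wt J+2c-1.
$$
So the lift exists. Finally, $s_{[m]}$ is a homotopy section of $p_k$.
\end{proof}

For $k=1$ no dimension hypothesis is needed. Other criteria for $\zk$ to be a co-$H$-space are given in \cite{BG2,IK}.

\begin{proposition}\label{PSusp}
If $\mu_0$ is nullhomotopic, then $X$ is contractible. If $\mu_1$ is nullhomotopic as a map of modules, then $X$ is homotopy equivalent to a suspension.
\end{proposition}

\begin{proof}
The map $\mu_0$ is the inclusion of the summand $D(X)$, which proves the first assertion. For the second, Lemma~\ref{LEM} gives a stable section $\sigma$ of the evaluation $\Sigma\Omega X\simeq G_1(X)\to X$.

Using a functorial CW model of the loop space, put $W_J=\Omega X_J/\bigcup_{I\subsetneq J}\Omega X_I$. Then $\tilde H_*(W_J)=\tilde H_*(\Omega X)_J$. The sum of the suspended projections
$$
\Sigma\Omega X\longrightarrow\bigvee_{J\neq\emptyset}\Sigma W_J
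$$
is a homology isomorphism of simply connected spaces, hence a homotopy equivalence. By Lemma~\ref{LConn}$(i)$, $\Sigma W_J$ is $\wt J$-connected.

If $K_J$ is a simplex, then $\hX_J$ is contractible. Otherwise $\dim\hX_J\leq\wt J+|J|-1<2\wt J$. By Freudenthal's theorem, the component $\hX_J\to\Sigma W_J$ of $\sigma$ is then represented by a map of spaces. Compose this map with $\Sigma W_J\to\Sigma\Omega X\to X$. Since evaluation preserves supports, the composite induces the inclusion of $\tilde H_*(X)_J$. The resulting map $\bigvee_{J\neq\emptyset}\hX_J\to X$ is a homology isomorphism, so it is a homotopy equivalence.
\end{proof}

\section{Triangulated Spheres}

Now let $K$ be a triangulated $d$-sphere, and put $n=\wt{[m]}+d+1$. By~\eqref{ESplit}, the group $\pi^s_n(X)_{[m]}$ is infinite cyclic for all $n_i\geq0$. Let $[X]$ be a generator. Its Hurewicz image generates $H_n(X)$.

For a vertex $v$, let $B=X_{[m]\setminus v}$. Let $L\subseteq B$ be the polyhedral product of the link of $v$, taken on the vertex set $[m]\setminus v$. Then $B$ is connected, $L$ is non-empty, and in the notation of Lemma~\ref{LOne},
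\begin{equation}\label{EBook}
X=B_{n_v}.
\end{equation}

\subsection{Duality}

\begin{proposition}\label{PDual}
Suppose all $n_i\geq1$. For $k\geq0$ the following are equivalent:
\begin{itemize}
\item[(1)] $\theta_k(K)$ is nullhomotopic;
\item[(2)] $\mu_k$ is nullhomotopic as a map of graded modules;
\item[(3)] $w([X])\leq k$.
\end{itemize}
If they hold and $k\geq1$, then for every vertex $v$ the map $\mu_{k-1}$ for $X_{[m]\setminus v}$ is nullhomotopic as a map of modules.
\end{proposition}

\begin{proof}
The pairings
\begin{equation}\label{EPair}
\A_I\wedge\A_{[m]\setminus I}\longrightarrow\A_{[m]}\simeq\Sp^{-n}
\end{equation}
are perfect. Indeed the spectra are finite, and on homology with field coefficients these are the Alexander duality pairings of $K_I$ and $K_{[m]\setminus I}$ \cite[\S4.6]{BP}.

The functor $M\mapsto M_{[m]}$ from graded right $\A$-modules to spectra has a right adjoint. It sends a spectrum $E$ to the module $\alpha\mapsto\Map(\A_{[m]-\alpha},E)$. By~\eqref{EPair}, its value on $\A_{[m]}$ is $\A$. Hence a graded module map $M\to\A$ is nullhomotopic if and only if its weight $[m]$ component is. With Lemma~\ref{LTheta}, this shows that (1) and (2) are equivalent.

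If (2) holds, then $p_k$ has a stable section by Lemma~\ref{LEM}$(ii)$, which gives (3). Suppose (3) holds, and let $\tau\colon A(X)\to\Sp^{-n}$ be evaluation on $[X]$. By Lemma~\ref{LEM}$(i)$, $\tau\mu_k$ is nullhomotopic. The class $[X]$ projects to zero in each $X_I$ with $I\neq[m]$, so $\tau$ vanishes on those $\A_I$. As $[X]$ generates $H_n(X)$, the map $\tau$ is an equivalence on $\A_{[m]}$. Thus the weight $[m]$ component of $\mu_k$ vanishes, which gives (1).

For the last assertion let $\A'=\A([m]\setminus v)$, with augmentation ideal $\m'$. Let $\mathcal M=\bigvee_{I\ni v}\A_I$, a left $\A'$-submodule of $\m$. By~\eqref{EPair} and the same adjunction argument, graded right module maps $M\to\A'$ correspond to maps of spectra $(M\wedge_{\A'}\mathcal M)_{[m]}\to\A_{[m]}$. The multiplication $(\m')^k\to\A'$ corresponds to the composite
$$
\big((\m')^k\wedge_{\A'}\mathcal M\big)_{[m]}\longrightarrow(\m^{k+1})_{[m]}\longrightarrow\A_{[m]},
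$$
which is nullhomotopic by (1).
\end{proof}

\begin{corollary}\label{CWeight}
For all $n_i\geq0$ we have $\nu(K)=w([X])\leq\cat(X)$. In particular $\nu(K)=w([\rzk])\leq\cat(\rzk)$.
\end{corollary}

\begin{proof}
For $n_i\geq1$ this is Proposition~\ref{PDual}. It remains to see that $w([X])$ does not change when a single $n_v$ is changed. In~\eqref{EBook}, the isomorphism $\xi\mapsto\xi_{n_v}$ onto the kernel of $\rho_v$ commutes with $\rho_i$ for $i\neq v$. So $[X]=\pm\xi_{n_v}$, where $\xi$ generates the subgroup of $\pi^s_{n-n_v}(B,L)$ killed by all these $\rho_i$. This class does not depend on $n_v$, and $w([X])=w(\xi)+1$ by Lemma~\ref{LOne}.
\end{proof}

\subsection{Proof of Theorem~\ref{TA}}

We prove the statements about category for any $X$ with all $n_i\geq1$. If $\cat(X)\leq k$, then $\nu(K)\leq k$ by Corollary~\ref{CWeight}.

Conversely, suppose that $\theta_k(K)$ is nullhomotopic. If $d+4\leq2q(k+1)$, then $\cat(X)\leq k$ by Propositions~\ref{PDual} and~\ref{PRange}. If $k\leq2$, then $\cat(X_{[m]\setminus v})\leq k-1$ by Propositions~\ref{PDual} and~\ref{PSusp}. Hence $\cat(X)\leq k$ by~\eqref{EBook} and Lemma~\ref{LOne}.

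For $q=1$ the dimension hypothesis reads $k\geq d/2+1$. This gives the stated upper bound. When $d\leq4$ it holds for all $k\geq3$, so $\cat(X)=\nu(K)$.

Finally, let $u\neq0$ be a product of $r$ classes of positive degree in $H^*(\zk)$, with coefficients in any ring. Write $[\zk]=f_*\zeta$ with $\cat(f)\leq\nu(K)$. By Poincar\'e duality, $f_*(f^*u\cap\zeta)=u\cap[\zk]\neq0$. So $f^*u\neq0$, and $r\leq\nu(K)$.\qed

\subsection{Clique complexes and triangulated $3$-spheres}

The space $\rzk$ is a cubical complex whose vertex links are copies of $K$. It is a closed orientable manifold of dimension $d+1$. Let $\Gamma$ be its fundamental group. We use two facts from \cite{PV}: the inclusion $\rzk\subseteq\mathbb R\mathcal Z_{K^f}$ is a model for the classifying map $\rzk\to B\Gamma$, and $\Gamma$ is free if the graph of $K$ is chordal. The comparison with $\mathbb R\mathcal Z_{K^f}$ is suggested by \cite{V}.

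\begin{proposition}\label{PTop}
If $d\geq2$, then $\cat(\zk)\leq d+1$, with equality if and only if $[K]\neq0$ in $H_d(K^f;\Z)$.
\end{proposition}

\begin{proof}
We have $\nu(K)\leq\cat(\rzk)\leq d+1$. Theorem~\ref{TA} applies to both $k=d$ and $k=d+1$. So it suffices to show that $\nu(K)\leq d$ if and only if $[K]=0$ in $H_d(K^f)$. By naturality of~\eqref{ESplit}, the latter says that the fundamental class of $\rzk$ vanishes in $H_{d+1}(B\Gamma)$.

Suppose it vanishes. The Berstein--\v Svarc theorem \cite[Theorem 2.51]{CLOT} says that $\cat(\rzk)=d+1$ only if $b^{d+1}\neq0$, where $b$ is a certain degree one class with local coefficients pulled back from $B\Gamma$. The cap product of $b^{d+1}$ with the fundamental class can be computed in $H_0(B\Gamma)$, so it is zero. By Poincar\'e duality $b^{d+1}=0$, and hence $\nu(K)\leq\cat(\rzk)\leq d$.

Conversely, if $w([\rzk])\leq d$, then the image of the fundamental class lifts to $G_d(B\Gamma)$. This space has the homotopy type of a $d$-dimensional complex, so that image is zero.
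\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
If $K=\partial\Delta^4$, then $\zk=S^9$. Otherwise $K$ has a minimal non-face $J\neq[m]$. The class in $\tilde H^*(K_J)$ and a Poincar\'e dual class give $\cuplen(\zk)\geq2$.

If the graph is chordal, then $\Gamma$ is free. Dranishnikov \cite{D} proved that $\cat(Y)\leq(\operatorname{cd}\pi_1(Y)+\dim Y)/2$ for every connected CW-complex $Y$. Thus $\nu(K)\leq\cat(\rzk)\leq2$, and $\cat(\zk)\leq2$ by Theorem~\ref{TA}.

If the graph is not chordal, some $K_J$ is a cycle of length at least four. The generator of $H^1(K_J)$ is a product of two classes of positive degree in $H^*(\zk)$. Since $J\neq[m]$, Poincar\'e duality gives $\cuplen(\zk)\geq3$. Proposition~\ref{PTop} now distinguishes between the values $3$ and $4$.
\end{proof}

\section{Further Applications}

\subsection{Neighbourly spheres, simplicial wedges and products}

Beben and Grbi\'c \cite{BG} gave the inequality $\cat(\mathcal Z_{K'})\leq\cat(\zk)$ for an iterated simplicial wedge $K'$ of $K$. In the range of Theorem~\ref{TA} we obtain equality, which gives exact values for spheres of unbounded dimension.

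\begin{corollary}
Let $K$ be a $q$-neighbourly triangulated $d$-sphere with $d\leq8q-4$. For every iterated simplicial wedge $K'$ of $K$ and every $j\geq1$,
$$
\cat(\mathcal Z_{K'})=\cat(\zk)=\nu(K),\qquad\cat(\zk\times S^j)=\cat(\zk)+1.
$$
In particular this holds for all spheres of dimension at most $4$, and for all spheres of dimension at most $12$ whose graph is complete.
\end{corollary}

\begin{proof}
The hypothesis gives $d+4\leq2q(k+1)$ for all $k\geq3$. So the proof of Theorem~\ref{TA} shows that $\cat(X)=\nu(K)$ whenever all $n_i\geq1$. By \cite{BBCG2}, $\mathcal Z_{K'}$ is such a space $X$, with all $n_i$ odd. The last equality is Lemma~\ref{LOne} for $(B,L)=(\zk,\emptyset)$ and $\xi=[\zk]$.
\end{proof}

\subsection{Spheres whose category exceeds the cup length}

\begin{example}\label{EMain}
Let $C$ be the cycle on $\Z/12$ with edges $\{i,i+1\}$. Triangulate the polygon with vertices $0,1,\ldots,8$ by the triangles
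\begin{equation}\label{EEars}
012,\quad345,\quad567,\quad235,\quad257,\quad278,\quad028.
\end{equation}
For $j=0,1,2$ let $T_j$ be this disc with all labels shifted by $4j$ modulo $12$. Let $P$ be the union of $T_0$, $T_1$, $T_2$ and the triangle $048$. Besides the edges of $C$, the complex $P$ has $21$ distinct edges, namely
$$
02,\quad35,\quad57,\quad25,\quad27,\quad28,\quad08
$$
and their shifts. It is obtained from a triangulated $24$-gon by wrapping the boundary twice around $C$. Thus $P$ triangulates $\mathbb RP^2$, and $[C]$ generates $H_1(P)=\Z/2$.

The links of the vertices $0,1,2,3$ are the cycles
$$
(1,2,8,4,6,11),\quad(0,2,3,10,11),\quad(1,0,8,7,5,3),\quad(2,5,4,10,1).
$$
The list of edges shows that each is an induced cycle. The other links are shifts of these, so $P$ is flag.

Let $Q$ be a $4$-cycle with edges $e_0,e_1,e_2,e_3$, and start with the $3$-sphere $Q*C$. For each $j=0,1,2$, run through the triangles of $T_j$ in the order~\eqref{EEars}. When a triangle $xyz$ is reached, with its vertices in the order displayed there, its sides $xy$ and $yz$ lie in the current link of $e_j$, and $xz$ is not yet an edge. Perform the bistellar move
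$$
(e_j*xy)\cup(e_j*yz)\quad\longmapsto\quad(e_j*xz)\cup(\partial e_j*xyz).
$$
This adds the edge $xz$, removes no edge, and leaves the links of the other $e_i$ unchanged. After the $21$ moves we have a triangulated $3$-sphere $K$ with $16$ vertices.

The graph of $K$ is that of $Q*P$, so $K^f=Q*P$. Each move changes the fundamental cycle by the boundary of the simplex $e_j*xyz$ of $Q*P$. Therefore
$$
[K]=[Q*C]\quad\text{generates}\quad H_3(K^f)\cong H_1(P)=\Z/2.
$$
By Theorem~\ref{TB}, $\cat(\zk)=4$.

Next we show that every inclusion $K\subseteq K_\pi$ with at least four blocks is nullhomotopic. With five or more blocks, $K_\pi$ is $3$-connected. With four blocks it is $2$-connected, and
$$
\pi_3(K_\pi)=H_3(K_\pi)=\bigotimes_{a=1}^4\tilde H_0(K_{I_a})=H_3\big((K^f)_\pi\big).
$$
This group is torsion-free, and the image of $[K]$ in it factors through $H_3(K^f)=\Z/2$. So that image is zero.

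By the Hochster formula \cite[Theorem 4.5.8]{BP}, a product of four homogeneous classes of positive degree lies in $\tilde H^p(K_J)$ for some $p\geq3$. It vanishes if $J\neq[m]$, since $K_J$ is then a proper subcomplex of $S^3$. If $J=[m]$, it is either zero or induced by one of the nullhomotopic inclusions above. Hence $\cuplen(\zk)\leq3$ with any coefficients. Since $Q$ is an induced $4$-cycle, $\cuplen(\zk)=3$.
\end{example}

In this example $\theta_3(K)$ is non-zero although each of its components is nullhomotopic. The coherence in Definition~\ref{Dnu} is therefore essential, and the necessary condition of \cite[Proposition 3.1]{BG} is not sufficient.

\begin{proof}[Proof of Theorem~\ref{TC}]
Put $r=\lfloor(d+1)/4\rfloor$. Let $K'$ be the join of $r$ copies of the sphere $K$ of Example~\ref{EMain} and $d+1-4r$ copies of $S^0$. This is a $d$-sphere. Taking clique complexes commutes with joins, and $[K]$ is non-zero in $H_3(K^f;\Z/2)$. By the K\"unneth theorem, $[K']$ is non-zero in $H_d((K')^f;\Z/2)$, hence also integrally. Proposition~\ref{PTop} gives $\cat(\mathcal Z_{K'})=d+1$.

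On the other hand, $\mathcal Z_{K'}=(\zk)^r\times(S^3)^{d+1-4r}$. Subcomplexes of $S^3$ have torsion-free homology, so $\zk$ does too. The K\"unneth theorem now gives $\cuplen(\mathcal Z_{K'})=3r+(d+1-4r)=d+1-r$, over $\Z$ and over every field.
\end{proof}

\end{document}
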